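# A short construction of the moduli space of filtered G-local systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Huang and Sun that semistable filtered $G$-local systems of degree zero on a punctured curve have a quasi-projective moduli space, for every connected reductive group $G$. We encode all the weighted flags in a single vector $v$. The leading term of $\lambda(t)v$ then gives both the degree and the associated graded object, and the theorem follows from invariant theory on one affine cone. We also show that the moduli space is normal and projective over the character variety, and we allow real weights.

## 1. Introduction

**Previous results.** Filtered local systems were introduced by Simpson [Si]. Their analogues for reductive groups are the Betti objects of tame nonabelian Hodge theory [Bo, BGM, HKSZ]. For $\mathrm{GL}_r$ with prescribed graded monodromy, moduli spaces can be obtained from multiplicative quiver varieties. This is due to Yamakawa [Ya] in genus zero. Shu [Sh] treats every genus and proves that these spaces are normal and irreducible.

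For general $G$, the existence theorem is due to Huang and Sun [HS, Theorems 1.1 and 1.2], who extend their approach to Stokes data in [HS2]. It is the only construction for general $G$ that I know. Their argument has five stages:

1. Build a parameter space from an auxiliary quiver, acted on by $G$ times a product of Levi subgroups.
2. Compare its orbits with local systems.
3. Compare cocharacters at different vertices.
4. Match the stability conditions, using King's numerical criterion [Ki].
5. Match S-equivalence with GIT equivalence, using King's second criterion and a matrix calculation.

**What is new.** The proof in §3 uses no quiver and no auxiliary group. Orbits are isomorphism classes by definition, so stages 1–3 disappear. The calculations in stages 4 and 5 are replaced by one formula, Lemma 1, which has a few lines of proof and is uniform in $G$. From invariant theory we quote only two classical facts about affine schemes. We need neither King's criteria nor the relative Hilbert–Mumford criterion of [GHH].

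We also obtain three statements that are not in [HS]: normality, projectivity over the character variety, and the whole semistable moduli space for real weights.

The ingredients are classical. Pairs consisting of a monodromy and an invariant flag are the local data of [Bo]. The computation of Hilbert–Mumford weights on flag varieties goes back to [MFK, §4.4]; see [To, BS] for general groups. Lifting points to a cone is the method of [MFK, Ch. 2] and [Ki].

Three points in the formulation of [HS] need correction. The flags must be part of the data, the weights must be ordered as in [Si], and the particular quotient written down in [HS] is in general too large. These points are justified in §6, which the proof does not use.

## 2. Definitions and statement

Let $k$ be algebraically closed of characteristic zero. Let $G$ be a connected reductive group over $k$, with maximal torus $T$ and Weyl group $W$. For a curve of genus $g$ with $n\ge1$ punctures, put
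$$\Gamma=\Big\langle a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_n\ \Big|\ \prod_i[a_i,b_i]\prod_jc_j=1\Big\rangle,\qquad H=\operatorname{Hom}(\Gamma,G).$$
The scheme $H$ is affine of finite type.

We use the basic structure theory of reductive groups [Sp]. A cocharacter $\lambda$ of $G$ defines a parabolic subgroup
$$P_\lambda=\{p\in G:\ \lim_{t\to0}\lambda(t)p\lambda(t)^{-1}\text{ exists}\}=U_\lambda\rtimes L_\lambda .$$
Here $L_\lambda$ is the centralizer of $\lambda$, and the limit is the projection to $L_\lambda$. Every pair consisting of a parabolic subgroup and a Levi factor arises in this way.

Fix weights $\theta_1,\dots,\theta_n\in X_*(T)_{\mathbb Q}$. Put $P_j=P_{\theta_j}$ and $Y=\prod_jG/P_j$. A **filtered $G$-local system** is a point $z=(\rho,y)$ of the closed subscheme
$$R=\{(\rho,y)\in H\times Y:\ \rho(c_j)y_j=y_j\text{ for all }j\}.$$
Isomorphism classes are $G$-orbits.

Let $Q=U\rtimes L$ be a parabolic subgroup. Any two parabolic subgroups share a maximal torus, and every maximal torus of $Q$ is $U$-conjugate into $L$. So we can write
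$$y_j=g_jP_j,\qquad g_j=u_jh_j,\qquad u_j\in U,\qquad h_jTh_j^{-1}\subset L. \tag{1}$$
For a character $\chi$ of $Q$, the **degree** is
$$\deg_y(Q,\chi)=\sum_j\langle g_j\theta_jg_j^{-1},\chi\rangle=\sum_j\langle h_j\theta_jh_j^{-1},\chi\rangle .$$
Call $Q$ **compatible** with $z$ if $\rho(\Gamma)\subset Q$. In that case let $\rho_L$ be the projection of $\rho$ to $L$, and define the **associated graded**
$$\operatorname{gr}_{Q,L}z=\big(\rho_L,(h_jP_j)_j\big).$$
We will see that neither definition depends on the choices in (1).

The following notions are those of [HS, §4], modelled on Ramanathan's [Ra]. We omit the prefix in "$R$-stable".

* $z$ has **degree zero** if $\sum_j\langle\theta_j,\chi\rangle=0$ for every character $\chi$ of $G$. This depends only on the weights. We assume it from now on, since otherwise the moduli problem is empty.
* $z$ is **semistable** (resp. **stable**) if $\deg_y(Q,\chi)\ge0$ (resp. $>0$) for every compatible proper $Q$ and every nontrivial antidominant character $\chi$ of $Q$ that is trivial on the centre.
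* A compatible $Q$ is **admissible** if $\deg_y(Q,\chi)=0$ for all $\chi$ trivial on the centre.
* Semistable $z,z'$ are **S-equivalent** if $\operatorname{gr}_{Q,L}z\cong\operatorname{gr}_{Q',L'}z'$ for some admissible $Q,Q'$ with Levi factors $L,L'$.

Here $\chi$ is dominant if $\langle\alpha^\vee,\chi\rangle\geq 0$ for all roots $\alpha$ of $Q$, and antidominant if $-\chi$ is dominant.

A **family** over a $k$-scheme $S$ is a $G$-torsor $E\to S$, with a homomorphism $\Gamma\to\operatorname{Aut}(E)$ and, for each $j$, a section of $E/P_j$ fixed by $c_j$. Let $\mathcal F(S)$ be the set of isomorphism classes of families whose geometric fibres are semistable.

**Theorem.** *There are a scheme $M$ and a natural transformation $\mathcal F\to M$ with the following properties.*

1. *$M$ is a normal quasi-projective variety, projective over $H/\!\!/G$.*
2. *$M$ universally corepresents $\mathcal F$.*
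3. *The $k$-points of $M$ are in bijection with the S-equivalence classes of semistable filtered $G$-local systems.*
4. *There is an open subset $M^s\subset M$ whose $k$-points are in bijection with the isomorphism classes of stable filtered $G$-local systems.*

Varieties may be empty or reducible. Section 3 proves the theorem with "scheme" in place of "normal variety". Section 4 proves normality.

## 3. Proof

We quote two facts. Let $G$ act on an affine $k$-scheme $C=\operatorname{Spec}A$ of finite type.

**(A)** [MFK, Ch. 1, §2]. The algebra $A^G$ is finitely generated. The map $C\to\operatorname{Spec}A^G$ is a surjective universal categorical quotient, and it sends closed invariant subsets to closed subsets. Given two disjoint closed invariant subsets, some invariant function is $0$ on one and $1$ on the other. In particular, each fibre over a $k$-point contains exactly one closed orbit.

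**(B)** [Ke, Theorem 1.4]. For each $x\in C(k)$ there is a cocharacter $\lambda$ such that $\lim_{t\to0}\lambda(t)x$ exists and has a closed orbit.

### 3.1. The formula

Choose a $W$-invariant positive definite rational form $(\ ,\ )$ on $X_*(T)_{\mathbb Q}$, and transport it to every maximal torus by conjugation. For a root $\alpha$, invariance under the reflection $s_\alpha$ gives
$$(\alpha^\vee,\lambda)=\tfrac12(\alpha^\vee,\alpha^\vee)\langle\lambda,\alpha\rangle .$$
Thus $\lambda^\flat=(\,\cdot\,,\lambda)$ vanishes on the coroots of $L_\lambda$ and is positive on those of $U_\lambda$. It is therefore a rational character of $P_\lambda$, lying in the interior of the dominant cone. It does not depend on the maximal torus through $\lambda$, since all such tori are conjugate in $L_\lambda$.

Scale the form so that every $\theta_j^\flat$ is integral. Let $V_j$ be the irreducible representation of highest weight $\theta_j^\flat$, relative to a Borel subgroup between $T$ and $P_j$. Let $v_j$ be a highest weight vector. The line $kv_j$ has stabilizer $P_j$, so there is an equivariant closed embedding
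$$Y\hookrightarrow\mathbb P(V),\qquad V=\bigotimes_jV_j,\qquad (g_jP_j)_j\mapsto\Big[\bigotimes_jg_jv_j\Big].$$

**Lemma 1.** *Let $\lambda$ be a cocharacter of $G$, and let $y=[v]\in Y$. Write $y$ as in (1) for $(Q,L)=(P_\lambda,L_\lambda)$. Then*
$$\lambda(t)v=t^{\,d_y(\lambda)}\big(v_0+O(t)\big),\qquad\text{where}\quad d_y(\lambda)=\deg_y(P_\lambda,\lambda^\flat),\quad [v_0]=(h_jP_j)_j .$$

*Proof.* The maximal torus $h_jTh_j^{-1}$ of $L_\lambda$ contains the image of $\lambda$. So $h_jv_j$ is a $\lambda$-eigenvector, of weight
$$d_j=(\lambda,h_j\theta_jh_j^{-1})=\langle h_j\theta_jh_j^{-1},\lambda^\flat\rangle.$$
Hence $\lambda(t)u_jh_jv_j=t^{d_j}\big(\lambda(t)u_j\lambda(t)^{-1}\big)h_jv_j$, and the factor in parentheses tends to $1$. Take the tensor product over $j$. ∎

The characters $\lambda^\flat$ with $(P_\lambda,L_\lambda)=(Q,L)$ span $X^*(Q)_{\mathbb Q}$, so the lemma shows that the degree is well defined. It also shows that $\operatorname{gr}_{Q,L}z=\lim_{t\to0}\lambda(t)z$ for compatible $Q$, so this is a well-defined point of $R$. We denote it by $\operatorname{gr}_\lambda z$.

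A **lift** of $z=(\rho,[v])$ is a point $\hat z=(\rho,v)\in H\times V$. Lemma 1 gives:

> **(∗)** The limit $\lim_{t\to0}\lambda(t)\hat z$ exists if and only if $P_\lambda$ is compatible and $d_y(\lambda)\ge0$. Its $V$-component is zero if $d_y(\lambda)>0$. It is a lift of $\operatorname{gr}_\lambda z$ if $d_y(\lambda)=0$.

Next we restate the definitions in terms of $d_y$.

**Lemma 2.** (a) *We have $d_y(\lambda)=0$ for central $\lambda$. The point $z$ is semistable (resp. stable) if and only if $d_y(\lambda)\le0$ (resp. $<0$) for all noncentral $\lambda$ with $P_\lambda$ compatible.*

(b) *If $z$ is semistable, a compatible $P_\lambda$ is admissible if and only if $d_y(\lambda)=0$.*

*Proof.* Characters of $G$ have degree zero, and rationally they correspond under $\flat$ to central cocharacters. Every rational character of $Q$ is the sum of a rational character of $G$ and one trivial on the centre. So admissibility means that $\deg_y(Q,\cdot)=0$. Likewise, (semi)stability means that $\deg_y(Q,\chi)$ is negative (nonpositive) for all compatible $Q$ and all dominant rational $\chi$ not coming from $G$.

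Up to positive multiples, these $\chi$ are the $\lambda^\flat|_Q$ with $\lambda$ noncentral and $P_\lambda\supset Q$. Moreover $\deg_y(Q,\lambda^\flat)=d_y(\lambda)$, because the same $g_j$ compute both sides. This proves (a).

For (b), the linear form $\deg_y(P_\lambda,\cdot)$ is nonpositive on the dominant cone. So it vanishes at the interior point $\lambda^\flat$ if and only if it is identically zero. ∎

### 3.2. The moduli space

Let $A$ be the homogeneous coordinate ring of $R\subset H\times\mathbb P(V)$, graded by degree in $V$. Thus $C=\operatorname{Spec}A\subset H\times V$ is the affine cone over $R$. Define
$$M=\operatorname{Proj}A^G .$$
By (A), $M$ is projective over $\operatorname{Spec}A_0^G$, which is a closed subscheme of $H/\!\!/G$. In particular $M$ is quasi-projective.

For $f\in A^G$ homogeneous of positive degree, the open sets $R_f$ and $M_f$ are affine, and $k[M_f]=k[R_f]^G$. These affine quotients glue to a morphism
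$$\pi:R^{ss}:=\bigcup_fR_f\longrightarrow M,\qquad \pi^{-1}(M_f)=R_f .$$
By (A), $\pi$ is a surjective universal categorical quotient, and it sends closed invariant subsets to closed subsets.

**Step 1: $R^{ss}$ is the semistable locus.**

Suppose $z$ is not semistable. By Lemma 2 and (∗), some $\lambda(t)\hat z$ tends to a point with $v=0$. Every homogeneous invariant of positive degree therefore vanishes at $\hat z$.

Suppose $z$ is semistable, and apply (B) to $\hat z\in C$. By (∗) and Lemma 2, the resulting $\lambda$ has $d_y(\lambda)=0$. So the closed orbit of the limit misses $\{v=0\}$. By (A), some invariant $f$ vanishes on $\{v=0\}$ and has $f(\hat z)=1$. One of its homogeneous components of positive degree is then nonzero at $\hat z$.

**Step 2: the fibres of $\pi$ are the S-equivalence classes.**

If $P_\lambda$ is admissible for a semistable $z$, then $\lambda(t)\hat z$ tends to a lift of $\operatorname{gr}_\lambda z$. Invariants take the same values at $\hat z$ and at this limit. So $\operatorname{gr}_\lambda z$ is semistable and $\pi(\operatorname{gr}_\lambda z)=\pi(z)$. Hence S-equivalent points have the same image.

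Conversely, suppose $\pi(z)=\pi(z')$. The $k$-points of $\operatorname{Proj}A^G$ are the scaling orbits in $\operatorname{Spec}A^G$ outside the zero set of $A^G_{>0}$. So we can choose lifts $\hat z,\hat z'$ at which all invariants agree. By (A) and (B), there are $\lambda,\lambda'$ such that $\lambda(t)\hat z$ and $\lambda'(t)\hat z'$ have limits in the same closed orbit. By (∗) and semistability, $d_y(\lambda)=d_{y'}(\lambda')=0$. Thus $P_\lambda$ and $P_{\lambda'}$ are admissible, and $\operatorname{gr}_\lambda z\cong\operatorname{gr}_{\lambda'}z'$. This proves part 3.

**Step 3: the stable locus.**

Let $Z_\lambda\subset R$ be the set where $\lim_{t\to0}\lambda(t)\hat z$ exists. It is defined by two conditions: $\rho(\Gamma)\subset P_\lambda$, and $v$ has no component of negative $\lambda$-weight. So $Z_\lambda$ is closed and $P_\lambda$-invariant. Since $G/P_\lambda$ is complete, $GZ_\lambda$ is closed.

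By Lemma 2 and (∗), the non-stable locus is the union of the $GZ_\lambda$ over noncentral $\lambda\in X_*(T)$. Only finitely many sets occur, because $Z_\lambda$ depends only on the signs of $\lambda$ on the roots and on the weights of $V$. Hence the stable locus $R^s$ is open, and so is
$$M^s=M\setminus\pi(R^{ss}\setminus R^s).$$

Let $z$ be stable, and let $z'$ be S-equivalent to $z$. The only admissible subgroup for $z$ is $G$, so $z\cong\operatorname{gr}_\lambda z'$ for some $P_\lambda$ admissible for $z'$. The limit of $\lambda(t)\hat z'$ is fixed by $\lambda$, so the stable point $\operatorname{gr}_\lambda z'$ lies in $Z_\lambda$. Therefore $\lambda$ is central, and $z'=\operatorname{gr}_\lambda z'\cong z$.

It follows that $\pi^{-1}(M^s)=R^s$ and that the fibres over $M^s$ are single orbits. This proves part 4.

**Step 4: corepresentability.**

A point of a torsor trivializes it. So a family over $S$ is the same as a $G$-torsor $E\to S$ with an equivariant morphism $E\to R$. Step 1 holds over every algebraically closed extension of $k$, and invariants commute with field extension. So the family is semistable if and only if $E$ maps to $R^{ss}$. In that case the invariant morphism $E\to M$ descends to $S$. This defines $\mathcal F\to M$.

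Given $M'\to M$, put $R'=R^{ss}\times_MM'$. The functor $\mathcal F'=\mathcal F\times_MM'$ classifies $G$-torsors with an equivariant morphism to $R'$.

Let $N$ be a scheme. Evaluating a natural transformation $\mathcal F'\to N$ on the tautological family gives a morphism $R'\to N$. This morphism is invariant, because the two pullbacks of that family to $G\times R'$ are isomorphic. Conversely, an invariant morphism $R'\to N$ gives a natural transformation by descent. These constructions are mutually inverse, because torsors are étale locally trivial.

Since $R'\to M'$ is a categorical quotient, $M'$ corepresents $\mathcal F'$. This proves part 2. ∎

## 4. Normality

Part 2 determines the scheme structure of $M$, so the word "variety" requires an argument. Invariant rings of normal rings are normal, so the following proposition completes part 1.

**Proposition.** *$R^{ss}$ is smooth.*

*Proof.* The variety $\widetilde G_j=\{(c,y_j)\in G\times G/P_j:cy_j=y_j\}$ is smooth, being a bundle over $G/P_j$ with fibre $P_j$. We have $R=\mu^{-1}(1)$, where
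$$\mu:G^{2g}\times\prod_j\widetilde G_j\to G,\qquad \mu=\prod_i[a_i,b_i]\prod_jc_j .$$
The subset of $R^{ss}$ where $d\mu$ is not surjective is closed and invariant. Suppose it is nonempty. Then it contains an orbit $Gz$ that is closed in some $R_f$, and hence affine. Matsushima's criterion [Ri] says that an affine orbit of a reductive group has reductive stabilizers. So $G_z$ is reductive.

Fix a nondegenerate invariant symmetric form on $\mathfrak g$, and choose $\xi\ne0$ orthogonal to the image of $d\mu_z$. We go through the factors $f$ of $\mu$ from left to right and show that each fixes $\xi$. If the earlier factors fix $\xi$, then $\xi$ is orthogonal to every variation $\delta f\cdot f^{-1}$.

* Let $f=aba^{-1}b^{-1}$. Varying $a$ gives the subspace $\operatorname{Ad}(a)(1-\operatorname{Ad}b)\mathfrak g$, so $\eta=\operatorname{Ad}(a^{-1})\xi$ is fixed by $b$. Varying $b$ gives $\operatorname{Ad}(ab)(1-\operatorname{Ad}a^{-1})\mathfrak g$, so $\eta$ is also fixed by $a$. Hence $\xi=\eta$ is fixed by $a$ and $b$.
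* Let $f=c_j$, and let $Q_j$ be the stabilizer of $y_j$. Conjugating the pair $(c_j,y_j)$ gives $(1-\operatorname{Ad}c_j)\mathfrak g$, so $c_j$ fixes $\xi$. Varying $c_j$ inside $Q_j$ gives $\operatorname{Lie}Q_j$, so $\xi\in(\operatorname{Lie}Q_j)^\perp=\operatorname{Lie}R_u(Q_j)$.

Thus $\exp(k\xi)$ centralizes $\rho$, fixes every $y_j$, and lies in $R_u(Q_1)$. Since $G_z\subset Q_1$, the group $G_z\cap R_u(Q_1)$ is a normal unipotent subgroup of $G_z$ of positive dimension. This contradicts reductivity. ∎

## 5. Complements

### The case of $\mathrm{GL}_r$

We check that the theorem specializes to [HS, Theorem 1.1]. A point of $G/P_j$ is a weighted flag in $k^r$, with weights increasing as the subspaces shrink. A compatible $Q$ is the stabilizer of a chain of sub-local systems $0\subsetneq F_1\subsetneq\dots\subsetneq F_m=k^r$.

At each puncture, (1) provides a basis adapted to both the flag and the chain. Computing in these bases gives
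$$\deg_y(Q,\det F_i)=\deg F_i,$$
where $\deg F_i$ is the sum of the weights of the induced filtrations. Modulo $\det$, the dominant characters are the nonnegative combinations of the $\det F_i$. So (semi)stability is Simpson's slope (semi)stability. The subgroup $Q$ is admissible exactly when all the $F_i$ have degree zero, and $\operatorname{gr}_{Q,L}z\cong\bigoplus_i F_i/F_{i-1}$.

Refining the chain shows that passing to an admissible associated graded preserves the Jordan–Hölder factors. A Jordan–Hölder filtration is itself admissible. So S-equivalence means having the same Jordan–Hölder factors.

### Real weights

The whole theorem holds for $\theta_j\in X_*(T)_{\mathbb R}$. We use the approximation that [HS] proposes for the stable locus. Fix a Borel subgroup $B\supset T$, and consider the following finitely many rational linear forms in $\theta$:

* $\langle\theta_j,\alpha\rangle$, for all $j$ and all roots $\alpha$;
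* $\sum_j\langle w_j\theta_j,\chi\rangle$, for $(w_j)\in W^n$ and $\chi$ a fundamental weight or a member of a fixed basis of $X^*(G)$.

The forms that vanish at $\theta$ cut out a rational subspace. A rational point $\theta'$ of this subspace close to $\theta$ gives every form the same sign as $\theta$ does.

The first set of forms determines the $P_j$. By the Bruhat decomposition, the second set contains all the degrees $\deg_y(Q,\chi)$ with $Q\supset B$ and $\chi$ one of the listed characters that extends to $Q$. So $\theta$ and $\theta'$ define the same semistable objects, stable objects, admissible subgroups and S-equivalence.

### Prescribed monodromy

Section 3 uses only that $R$ is a closed invariant subscheme of $H\times Y$. Fix conjugacy classes $K_j\subset L_{\theta_j}$, and require the Levi part of $g_j^{-1}\rho(c_j)g_j\in P_j$ to lie in $\overline{K_j}$. This defines such a subscheme, so we obtain a quasi-projective moduli scheme with properties 2–4.

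Now remove from its stable locus the image of the closed invariant set where some Levi part lies outside $K_j$. By Steps 3 and 4, what remains is the moduli scheme of stable objects with Levi monodromy exactly in the classes $K_j$. This is the moduli functor of [HS, §5].

## 6. On the formulation in [HS]

**The flags are part of the data.** This is the convention of [Si], [Bo] and [HS, §3]. The definition in [HS, §4.1] asks only that $\rho(c_j)$ be conjugate into $P_j$, which holds for every $\rho$. But stability depends on the flags.

For example, take the trivial rank two representation on a sphere with three punctures. At each puncture mark a line of weight $1$, with quotient of weight $-1$. Three distinct lines give a stable object, while three equal lines give an unstable one.

**The weights must be ordered.** In [HS, §3] the weights may be attached to a flag in any order. In that generality no separated moduli space need exist.

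Take $g=2$, $n=1$ and rank two, with weight $-1$ on the marked line and $+1$ on the quotient. Send $b_1,b_2,c_1$ to the identity and $a_1$ to $\operatorname{diag}(2,1)$. For $s^2\ne1$, consider the two families
$$a_2\mapsto\begin{pmatrix}1&1\\ s^2&1\end{pmatrix},\quad \ell=k\binom{1}{s};\qquad\qquad a_2\mapsto\begin{pmatrix}1&s^2\\ 1&1\end{pmatrix},\quad \ell=k\binom{s}{1}.$$
For $s\ne0$ they are irreducible and conjugate by $\operatorname{diag}(s^2,1)$. At $s=0$, in both families, the only invariant line is the marked line, which has degree $-1$. So all members are stable. The two members at $s=0$ are not isomorphic, since $a_1$ acts on the marked line by $2$ in one and by $1$ in the other. A separated space cannot distinguish them.

**The quiver quotient is too large in general.** At a puncture with parabolic subgroup $P=U\rtimes L$, the construction in [HS] uses pairs $(\phi_1,\phi_2)\in G^2$ with $\phi_2\phi_1=\rho(c_j)$. The conditions imposed there amount to $\phi_1\phi_2\in P$, and the pairs are taken modulo $L$. This records the coset $\phi_1^{-1}L\in G/L$, which is more information than the flag $\phi_1^{-1}P\in G/P$.

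If $\rho$ is irreducible, the only cocharacters along which a limit exists lie in the kernel of the action. So all these points are stable by King's criterion. A single filtered local system then gives a family of points of that quotient, of dimension $\sum_j\dim R_u(P_j)$.

Accordingly, what is proved above is the existence theorem of [HS] with all four of its asserted properties. These determine $M$ up to unique isomorphism. We do not identify $M$ with the quiver quotient.
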